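\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Dinat}{\mathrm{Dinat}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\tF}{\widetilde{\mathbb{F}}}

\title[An elementary proof of the non-degeneracy criteria]
{An elementary proof of the non-degeneracy criteria \\ for braided finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

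\begin{document}

\begin{abstract}
  A theorem of Shimizu says that four properties of a braided finite tensor category are equivalent: non-degeneracy of Lyubashenko's pairing, factorizability, weak-factorizability, and triviality of the M\"uger center. We prove this theorem, over any algebraically closed field, from duality, exactness and the existence of injective objects. The proof uses no Frobenius-Perron dimensions, module categories, Hopf monads or integrals, and it does not use the multiplication or the comultiplication of the coend.
\end{abstract}

\maketitle

\section{Introduction}

A ribbon fusion category is called modular when its $S$-matrix is invertible. By work of Brugui\`eres and M\"uger, this numerical condition can be replaced by structural ones: it holds exactly when the M\"uger center is trivial, and exactly when the Drinfeld center splits into two copies of the category \cite{Br,Mu,DGNO}.

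A braided finite tensor category $\cC$ need not be semisimple, and then the role of the $S$-matrix is taken by Lyubashenko's pairing $\omega: \bF \otimes \bF \to \one$ on the coend
\begin{equation*}
  \bF = \int^{X \in \cC} X^* \otimes X;
\end{equation*}
see \cite{Ly1,KL}. One calls $\cC$ \emph{non-degenerate} if this pairing is non-degenerate, and \emph{weakly-factorizable} \cite{Ta,Sh} if the linear map
\begin{equation*}
  \Omega: \Hom_{\cC}(\one, \bF) \to \Hom_{\cC}(\bF, \one),
  \quad f \mapsto \omega \circ (f \otimes \id_{\bF})
\end{equation*}
is bijective. The two structural conditions also make sense without semisimplicity. The braiding gives a functor $G: \cC \boxtimes \cC \to \ZC$ to the Drinfeld center, and $\cC$ is \emph{factorizable} \cite{ENO} if $G$ is an equivalence. The \emph{M\"uger center} $\cC'$ consists of the objects whose double braiding with every object is the identity. It is \emph{trivial} if it contains only direct sums of copies of $\one$.

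Our purpose is to give a short and self-contained proof of the following result.

\begin{theorem}[Shimizu {\cite[Theorem 1.1]{Sh}}]
  \label{thm:main}
  Let $\cC$ be a braided finite tensor category over an algebraically closed field. Each of the conditions below implies the other three.
  \begin{enumerate}
  \item $\cC$ is non-degenerate.
  \item $\cC$ is factorizable.
  \item $\cC$ is weakly-factorizable.
  \item $\cC$ has trivial M\"uger center.
  \end{enumerate}
\end{theorem}

As in \cite[Theorem 5.2]{Sh}, injectivity of $\Omega$ will be enough in (3). Likewise, fullness of $G$ will be enough in (2).

The proof in \cite{Sh} has three parts, each with its own machinery. The equivalence of (1) and (2) comes from the descriptions, due to Lyubashenko and Majid, of the comodules and modules over the Hopf algebra $\bF$. The equivalence of (2) and (4) comes from a formula for the Frobenius-Perron dimension of the join of two tensor subcategories, which depends on relative centers, exact module categories and Morita invariance of the dimension. The implication from (3) to (4) uses the distinguished invertible object, together with the Maschke theorem and the Fourier transform of \cite{Sh2}. The theorem has since been supplemented by further equivalent conditions \cite{BJSS} and adapted to module categories \cite{WY} and to enriched categories \cite{Dec}. Recent work such as \cite{SY} still refers to \cite{Sh} for it, and we know of no earlier proof that avoids Frobenius-Perron dimensions.

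We use none of these tools. Let $D: \bF \to \bF^*$ be the morphism induced by $\omega$, known as the Drinfeld map. Once $D$ is viewed as a morphism in $\ZC$, the proof consists of three observations.
\begin{itemize}
\item A morphism from one copy of $\cC$ in $\ZC$ to the other has its image in $\cC'$. Hence (4) says precisely that $G$ is full.
\item If $G$ is full, no object $G(N)$ has a non-zero morphism to the kernel of $D$. But this kernel is a quotient of some $G(N)$, so it vanishes. Both (1) and (2) follow.
\item A non-trivial object of $\cC'$ of least length produces a non-zero subobject $V^* \otimes V$ of the kernel of $D$, and hence a non-zero element of the kernel of $\Omega$.
\end{itemize}

Several ingredients are known. The first observation extends to non-semisimple categories an argument of M\"uger \cite[Proposition 7.7]{Mu}; the intersection of the two copies of $\cC$ is also the starting point of \cite[\S4.3]{Sh}. The second relies on the fact that an injective subquotient splits off, a familiar device in the study of surjective tensor functors \cite{EO,EG}. The third starts from the remark in \cite[\S5.3]{Sh} that $\omega$ is given by the counit on the part of $\bF$ coming from $\cC'$. The universal properties in Theorem~\ref{thm:drinfeld}~(a) and (b) are standard, and their sources are given there. What is new is the route through these facts, and the minimal-length argument that replaces the theory of integrals. Everything beyond the textbook material of Section~\ref{sec:prelim} is proved below. The dimension formulas of \cite[\S4]{Sh}, which have other uses, are bypassed and not reproved.

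\subsection*{Organization of this paper}

Section~\ref{sec:prelim} lists the basic facts that we take for granted. In Section~\ref{sec:drinfeld}, we lift the Drinfeld map to $\ZC$. In Section~\ref{sec:muger}, we prove $(2) \Leftrightarrow (4)$ and $(4) \Rightarrow (1)$ (Theorem~\ref{thm:muger}). In Section~\ref{sec:weak}, we prove $(1) \Rightarrow (3) \Rightarrow (4)$ (Theorem~\ref{thm:weak}). These implications together give Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Finite tensor categories}

Our reference is \cite{EGNO}. The base field $k$ is algebraically closed, of any characteristic. Categories and functors are $k$-linear, and monoidal categories are taken to be strict.

We fix a braided finite tensor category $\cC$ with braiding $\sigma$. Thus $\cC$ is rigid, its unit $\one$ is simple, and as a linear category it is equivalent to the category $\Rep(R)$ of finite-dimensional modules over a finite-dimensional algebra $R$. The tensor product is exact in each variable, and a tensor product of non-zero objects is non-zero.

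The left dual $X^*$ comes with $\ev_X: X^* \otimes X \to \one$ and $\coev_X: \one \to X \otimes X^*$, and we take $\one^* = \one$ and $\ev_{\one} = \id$. As in any rigid category, $(-)^*$ is an anti-equivalence and there are natural bijections
\begin{equation}
  \label{eq:adj}
  \begin{aligned}
    \Hom(X^* \otimes M, N) & \cong \Hom(M, X \otimes N), \\
    \Hom(M \otimes X, N) & \cong \Hom(M, N \otimes X^*).
  \end{aligned}
\end{equation}
For $X \ne 0$, simplicity of $\one$ makes $\ev_X$ epic and $\coev_X$ monic.

An object is \emph{trivial} if it is isomorphic to $\one^{\oplus n}$ for some $n \ge 0$. A morphism $X \to Y$ factors through a trivial object if and only if it is a finite sum
\begin{equation}
  \label{eq:trivial}
  \sum_r y_r \circ x_r
  \quad \text{with} \quad x_r: X \to \one, \quad y_r: \one \to Y.
\end{equation}
Since summands of trivial objects are trivial, $X$ is trivial if and only if $\id_X$ has this form.

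\subsection{Deligne tensor product}

We may realize $\cC \boxtimes \cC$ as $\Rep(R \otimes_k R)$, with $V \boxtimes W = V \otimes_k W$. Objects of the form $V \boxtimes W$ will be called \emph{pure}. We use the following facts; see \cite[\S5]{Del} and \cite[\S1.11]{EGNO}.
\begin{itemize}
\item[(D1)] The bifunctor $\boxtimes$ is exact in each variable, and
  \begin{equation*}
    \Hom(V \boxtimes W, X \boxtimes Y) = \Hom(V, X) \otimes_k \Hom(W, Y).
  \end{equation*}
\item[(D2)] The simple objects are the $V \boxtimes W$ with $V$ and $W$ simple.
\item[(D3)] Every object is a quotient of a pure object and a subobject of a pure object. (Use free and cofree modules.)
\item[(D4)] For an abelian category $\mathcal{A}$, composition with $\boxtimes$ is an equivalence from the category of right exact functors $\cC \boxtimes \cC \to \mathcal{A}$ to that of bilinear functors $\cC \times \cC \to \mathcal{A}$ which are right exact in each variable. A bifunctor exact in each variable corresponds to an exact functor.
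\end{itemize}

\subsection{The Drinfeld center}
\label{subsec:center}

A \emph{half-braiding} on $M \in \cC$ is a natural transformation $c_X: M \otimes X \to X \otimes M$ such that
\begin{equation*}
  c_{\one} = \id_M
  \quad \text{and} \quad
  c_{X \otimes Y} = (\id_X \otimes c_Y) \circ (c_X \otimes \id_Y).
\end{equation*}
It is automatically invertible. Indeed, every object is isomorphic to a left dual, and naturality with respect to $\ev_X$ and $\coev_X$ shows that $c_{X^*}$ has the inverse
\begin{equation*}
  (\ev_X \otimes \id_{M \otimes X^*}) \circ (\id_{X^*} \otimes c_X \otimes \id_{X^*}) \circ (\id_{X^* \otimes M} \otimes \coev_X).
\end{equation*}
The objects of $\ZC$ are the pairs $(M, c)$. Its morphisms are the morphisms of $\cC$ that commute with the half-braidings, and we call them \emph{central}. The half-braiding of $(M, c) \otimes (N, d)$ is $(c_X \otimes \id_N) \circ (\id_M \otimes d_X)$.

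The category $\ZC$ is abelian, rigid and braided, and the forgetful functor to $\cC$ is exact, faithful and monoidal \cite[\S7.13, \S8.5]{EGNO}. In particular, the objects of $\ZC$ have finite length and its unit is simple. We usually omit the forgetful functor from the notation. Finally, the braiding of $\cC$ gives two exact strict monoidal functors $\cC \to \ZC$, namely
\begin{equation*}
  V \mapsto V_+ = (V, \sigma_{V,-})
  \quad \text{and} \quad
  V \mapsto V_- = (V, \sigma_{-,V}^{-1}).
\end{equation*}

\section{The Drinfeld map and the Drinfeld center}
\label{sec:drinfeld}

\subsection{Non-degeneracy}

Let $i_X: X^* \otimes X \to \bF$ be the universal dinatural family of the coend $\bF$, whose existence is reproved below. Put $u = i_{\one}$, and define $\varepsilon: \bF \to \one$ and $\omega: \bF \otimes \bF \to \one$ by $\varepsilon \circ i_X = \ev_X$ and
\begin{equation}
  \label{eq:omega}
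  \omega \circ (i_X \otimes i_Y)
  = (\ev_X \otimes \ev_Y) \circ (\id_{X^*} \otimes \sigma_{Y^*,X} \sigma_{X,Y^*} \otimes \id_Y).
\end{equation}
Note that $\varepsilon \circ u = \id_{\one}$.

\begin{definition}
  The \emph{Drinfeld map} is the morphism $D: \bF \to \bF^*$ determined by $\ev_{\bF} \circ (D \otimes \id_{\bF}) = \omega$. The category $\cC$ is \emph{non-degenerate} if $D$ is invertible.
\end{definition}

\subsection{Factorizability}

By (D4), there is an exact functor
\begin{equation*}
  G: \cC \boxtimes \cC \to \ZC, \quad V \boxtimes W \mapsto V_- \otimes W_+.
\end{equation*}
It kills no simple object by (D2), so it is faithful. We write $T: \cC \boxtimes \cC \to \cC$ for its composite with the forgetful functor, so that $T(V \boxtimes W) = V \otimes W$.

\begin{definition}
  The category $\cC$ is \emph{factorizable} if $G$ is an equivalence.
\end{definition}

The functor used in \cite{Sh} sends $V \boxtimes W$ to $V_+ \otimes W_-$. The braiding of $\ZC$ identifies this object naturally with $G(W \boxtimes V)$, so the two definitions agree.

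The next theorem collects the properties of $\bF$ and $D$ that we need. Its first two parts give universal properties of the source and the target of $D$, and the third says that $D$ matches them.

\begin{theorem}
  \label{thm:drinfeld}
  With the above notation, the following hold.
  \begin{itemize}
  \item[(a)] There are an object $\tF \in \cC \boxtimes \cC$ and a dinatural family $j_X: X^* \boxtimes X \to \tF$ such that $T(\tF) = \bF$, $T(j_X) = i_X$, and the map
    \begin{equation*}
      \Hom_{\cC \boxtimes \cC}(N, \tF) \to \Hom_{\cC}(T(N), \one),
      \quad h \mapsto \varepsilon \circ T(h)
    \end{equation*}
    is bijective for all $N \in \cC \boxtimes \cC$.
  \item[(b)] There are an object $\bA = (\bF^*, \gamma)$ of $\ZC$ and a morphism $e: \bF^* \to \one$ in $\cC$ such that the map
    \begin{equation*}
      \Hom_{\ZC}(M, V_- \otimes \bA) \to \Hom_{\cC}(M, V),
      \quad g \mapsto (\id_V \otimes e) \circ g
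    \end{equation*}
    is bijective for all $M \in \ZC$ and $V \in \cC$.
  \item[(c)] $D$ is a central morphism $G(\tF) \to \bA$, and $e \circ D = \varepsilon$.
  \end{itemize}
\end{theorem}

Part (a) is the coend description of the canonical algebra of \cite{ENO}; see \cite{Ly2,Sh1}. Part (b) is the usual description of the right adjoint of the forgetful functor, dual to that of the left adjoint in \cite{DS,BV}. For the Drinfeld map as a morphism from the coend to the end, see \cite[\S3.3]{BJSS}.

\subsection{Proof of Theorem~\ref{thm:drinfeld}}

(a) Being an exact functor between finite abelian categories, $T$ has a right adjoint. Let $\tF$ be its value at $\one$, and let $\varepsilon': T(\tF) \to \one$ be the counit. Then
\begin{equation*}
  \Hom(V \boxtimes W, \tF) \cong \Hom(V \otimes W, \one) \cong \Hom(V, W^*).
\end{equation*}
Let $j_W$ correspond to $\id_{W^*}$, so that $\varepsilon' \circ T(j_W) = \ev_W$. For $N \in \cC \boxtimes \cC$ we have
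\begin{align*}
  \Hom(\tF, N)
  & \cong \Nat_{V,W}\bigl(\Hom(V \boxtimes W, \tF), \Hom(V \boxtimes W, N)\bigr) \\
  & \cong \Nat_{V,W}\bigl(\Hom(V, W^*), \Hom(V \boxtimes W, N)\bigr) \\
  & \cong \Dinat_W(W^* \boxtimes W, N).
\end{align*}
The first bijection is the Yoneda lemma combined with (D4), the representable functors being right exact as functors to the opposite of the category of vector spaces. The last is the Yoneda lemma in $V$, under which naturality in $W$ becomes dinaturality. The composite sends $h$ to $(h \circ j_W)_W$, so $(\tF, j)$ is a coend of $X^* \boxtimes X$. The left adjoint $T$ preserves coends. We may therefore take $\bF = T(\tF)$ and $i_X = T(j_X)$, and then $\varepsilon = \varepsilon'$.

\smallskip
(b) For $M \in \cC$, the bijections \eqref{eq:adj} and the fact that $M \otimes (-)$ preserves coends give
\begin{equation*}
  \Hom(M, \bF^*) \cong \Dinat_Y(M \otimes Y^* \otimes Y, \one) \cong \Nat_Y(M \otimes Y^*, Y^*).
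\end{equation*}
As $(-)^*$ is an anti-equivalence, morphisms $g: M \to \bF^*$ correspond bijectively to natural transformations $t_Y: M \otimes Y \to Y$, by the rule
\begin{equation}
  \label{eq:action}
  \ev_{\bF} \circ (g \otimes i_Y) = \ev_Y \circ (t_{Y^*} \otimes \id_Y).
\end{equation}
Let $\pi_Y: \bF^* \otimes Y \to Y$ correspond to the identity of $\bF^*$. Then $g$ corresponds to $\pi_Y \circ (g \otimes \id_Y)$. Replacing $M$ by $X^* \otimes M$ and using \eqref{eq:adj} again, we obtain a bijection
\begin{gather*}
  \Hom(M, X \otimes \bF^*) \to \Nat_Y(M \otimes Y, X \otimes Y), \\
  g \mapsto (\id_X \otimes \pi_Y) \circ (g \otimes \id_Y).
\end{gather*}
We call this natural transformation the \emph{action} of $g$. Morphisms into $X \otimes \bF^*$ can thus be defined and compared through their actions.

Put $e = \pi_{\one}$, and let $\gamma_X: \bF^* \otimes X \to X \otimes \bF^*$ be the morphism with action $\pi_{X \otimes Y}$. Taking $Y = \one$ gives
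\begin{equation}
  \label{eq:gamma}
  (\id_X \otimes e) \circ \gamma_X = \pi_X.
\end{equation}
The family $\gamma$ is natural because $\pi$ is, and $\gamma_{\one} = \id$. Moreover, $\gamma_{X \otimes X'}$ and $(\id_X \otimes \gamma_{X'}) \circ (\gamma_X \otimes \id_{X'})$ both have the action $\pi_{X \otimes X' \otimes Y}$. Hence $\bA = (\bF^*, \gamma)$ is an object of $\ZC$.

Given $(M, c) \in \ZC$ and $f: M \to \one$ in $\cC$, let $f^{\sharp}: M \to \bF^*$ be the morphism with action $(\id_Y \otimes f) \circ c_Y$. Then $e \circ f^{\sharp} = f$. The morphism $f^{\sharp}$ is central, since $\gamma_X \circ (f^{\sharp} \otimes \id_X)$ and $(\id_X \otimes f^{\sharp}) \circ c_X$ both have the action $(\id_{X \otimes Y} \otimes f) \circ c_{X \otimes Y}$. Conversely, if $g: M \to \bA$ is central, then by \eqref{eq:gamma} its action is
\begin{equation*}
  (\id_Y \otimes e) \circ \gamma_Y \circ (g \otimes \id_Y) = (\id_Y \otimes (e \circ g)) \circ c_Y,
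\end{equation*}
so $g = (e \circ g)^{\sharp}$. This proves (b) for $V = \one$. For general $V$, the map in (b) is the composite of the bijections
\begin{align*}
  \Hom_{\ZC}(M, V_- \otimes \bA)
  & \cong \Hom_{\ZC}((V^*)_- \otimes M, \bA) \\
  & \cong \Hom_{\cC}(V^* \otimes M, \one)
  \cong \Hom_{\cC}(M, V).
\end{align*}

\smallskip
(c) We show that $D$ equals the central morphism $\varepsilon^{\sharp}: G(\tF) \to \bA$. The morphism $i_X = G(j_X)$ is central, with source $(X^*)_- \otimes X_+$. Hence $\varepsilon^{\sharp} \circ i_X = (\ev_X)^{\sharp}$ by (b), and the action of this morphism is
\begin{equation*}
  (\id_Y \otimes \ev_X) \circ (\sigma_{Y,X^*}^{-1} \otimes \id_X) \circ (\id_{X^*} \otimes \sigma_{X,Y}).
\end{equation*}
Naturality of $\sigma_{Y,-}$ with respect to $\ev_X$ gives
\begin{equation*}
  \id_Y \otimes \ev_X
  = (\ev_X \otimes \id_Y) \circ (\id_{X^*} \otimes \sigma_{Y,X}) \circ (\sigma_{Y,X^*} \otimes \id_X).
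\end{equation*}
So the action equals $(\ev_X \otimes \id_Y) \circ (\id_{X^*} \otimes \sigma_{Y,X} \sigma_{X,Y})$. By \eqref{eq:omega} and \eqref{eq:action}, this is also the action of $D \circ i_X$. Thus $D \circ i_X = \varepsilon^{\sharp} \circ i_X$ for all $X$, and $D = \varepsilon^{\sharp}$. \qed

\section{The M\"uger center, non-degeneracy and factorizability}
\label{sec:muger}

\subsection{The M\"uger center}

\begin{definition}
  The \emph{M\"uger center} $\cC'$ is the full subcategory of those $X \in \cC$ with $\sigma_{Y,X} \sigma_{X,Y} = \id$ for all $Y \in \cC$, that is, with $X_+ = X_-$. It is \emph{trivial} if all of its objects are trivial.
\end{definition}

By naturality of $\sigma$ and exactness of the tensor product, $\cC'$ is closed under subobjects and quotients. For the same reasons, a subobject or quotient of $V_{\pm}$ in $\ZC$ with underlying object $M$ is equal to $M_{\pm}$, with the same sign. This section is devoted to the following theorem.

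\begin{theorem}
  \label{thm:muger}
  The M\"uger center of $\cC$ is trivial if and only if $\cC$ is factorizable. When this holds, $\cC$ is non-degenerate.
\end{theorem}

\subsection{Fullness of the functor $G$}

\begin{lemma}
  \label{lem:full}
  The functor $G$ is full if and only if $\cC'$ is trivial.
\end{lemma}
\begin{proof}
  Let $G$ be full and $X \in \cC'$. Then $\id_X$ is a central morphism from $G(X \boxtimes \one)$ to $G(\one \boxtimes X)$. By fullness and (D1), it has the form \eqref{eq:trivial}. Hence $X$ is trivial.

  Conversely, let $\cC'$ be trivial, and let $f: V_- \otimes W_+ \to X_- \otimes Y_+$ be central. Under the bijection
  \begin{equation}
    \label{eq:bend}
    \Hom_{\cC}(V \otimes W, X \otimes Y) \cong \Hom_{\cC}(X^* \otimes V, Y \otimes W^*)
  \end{equation}
  given by \eqref{eq:adj}, it corresponds to
  \begin{equation*}
    g = (\ev_X \otimes \id_{Y \otimes W^*}) \circ (\id_{X^*} \otimes f \otimes \id_{W^*}) \circ (\id_{X^* \otimes V} \otimes \coev_W).
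  \end{equation*}
  Since the functors $(-)_{\pm}$ are monoidal, $g$ is a central morphism
  \begin{equation*}
    (X^* \otimes V)_- \to (Y \otimes W^*)_+.
  \end{equation*}
  Let $M$ be the underlying object of its image. The image is $M_-$ as a quotient of the source, and $M_+$ as a subobject of the target. So $M$ lies in $\cC'$ and is trivial, and $g$ has the form $\sum_r y_r \circ x_r$ of \eqref{eq:trivial}. By \eqref{eq:adj}, we can write $x_r = \ev_X \circ (\id \otimes a_r)$ and $y_r = (b_r \otimes \id) \circ \coev_W$ with $a_r: V \to X$ and $b_r: W \to Y$. The bijection \eqref{eq:bend} sends $a_r \otimes b_r$ to $y_r \circ x_r$, so $f = G(\sum_r a_r \boxtimes b_r)$.

  As $G$ is faithful, we have shown that
  \begin{equation}
    \label{eq:G-hom}
    G: \Hom_{\cC \boxtimes \cC}(N, N') \to \Hom_{\ZC}(G(N), G(N'))
  \end{equation}
  is bijective for pure $N$ and $N'$. In general, (D3) gives exact sequences $N_1 \to N_0 \to N \to 0$ and $0 \to N' \to N_0' \to N_1'$ with $N_0, N_1, N_0', N_1'$ pure. Both sides of \eqref{eq:G-hom} are left exact in each variable. So bijectivity extends first to all $N$, and then to all $N'$.
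\end{proof}

\subsection{Subobjects and quotients}

The next lemma holds with no assumption on $\cC'$. It is a case of a general fact about tensor functors; compare \cite[\S2]{EG} and \cite[\S3]{BN}.

\begin{lemma}
  \label{lem:cover}
  If $K \in \ZC$ is a subobject of an object in the image of $G$, then $K$ is also a quotient of an object in the image of $G$.
\end{lemma}
\begin{proof}
  Let $\cB \subset \ZC$ be the full subcategory of subquotients of the objects $G(N)$. It is closed under finite direct sums and subquotients, so it is abelian and its inclusion in $\ZC$ is exact. By (D3), pure objects $N$ suffice in the definition of $\cB$. The braiding of $\ZC$ gives
  \begin{gather*}
    G(V \boxtimes W) \otimes G(X \boxtimes Y) \cong G((V \otimes X) \boxtimes (W \otimes Y)), \\
    G(V \boxtimes W)^* \cong G(V^* \boxtimes W^*).
  \end{gather*}
  As $\otimes$ and $(-)^*$ are exact, $\cB$ is closed under both.

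  Choose a non-zero injective object $J \in \cC$. Let $Q$ be the largest subobject of $J_- \otimes \bA$ lying in $\cB$. It exists because lengths are finite and the sum of two subobjects lying in $\cB$ lies in $\cB$. For $M \in \cB$, every central morphism $M \to J_- \otimes \bA$ lands in $Q$, so Theorem~\ref{thm:drinfeld}~(b) gives
  \begin{equation*}
    \Hom_{\cB}(M, Q) \cong \Hom_{\cC}(M, J).
  \end{equation*}
  Taking $M = J_-$ shows that $Q \ne 0$. Hence $E = K \otimes Q^* \otimes Q$ maps onto $K$ by $\id_K \otimes \ev_Q$. The object $E$ is injective in $\cB$, since
  \begin{equation*}
    \Hom_{\cB}(M, E)
    \cong \Hom_{\cB}((K \otimes Q^*)^* \otimes M, Q)
    \cong \Hom_{\cC}((K \otimes Q^*)^* \otimes M, J)
  \end{equation*}
  is exact in $M$. Like every object of $\cB$, it embeds in a quotient of some $G(N)$. By injectivity this embedding splits. So $E$, and with it $K$, is a quotient of $G(N)$.
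\end{proof}

\subsection{Proof of Theorem~\ref{thm:muger}}

By Lemma~\ref{lem:full}, it suffices to assume that $G$ is full and to prove that $D$ is invertible and $G$ is essentially surjective.

Let $K$ be the kernel of $D: G(\tF) \to \bA$ in $\ZC$. Lemma~\ref{lem:cover} provides an epimorphism $G(N) \to K$. By fullness, its composite with the inclusion $K \to G(\tF)$ is $G(h)$ for some $h: N \to \tF$. By Theorem~\ref{thm:drinfeld}~(c),
\begin{equation*}
  \varepsilon \circ T(h) = e \circ D \circ T(h) = 0.
\end{equation*}
So $h = 0$ by Theorem~\ref{thm:drinfeld}~(a), and $K = 0$. Thus $D$ is monic. Since $(-)^*$ is an anti-equivalence, $\bF$ and $\bF^*$ have the same length, and $D$ is invertible.

Now let $M \in \ZC$ have underlying object $V$. By Theorem~\ref{thm:drinfeld}~(b), there is a central morphism $g: M \to V_- \otimes \bA$ with $(\id_V \otimes e) \circ g = \id_V$, and this equation makes $g$ monic. Embed $\tF$ in a pure object $X \boxtimes Y$. Using $D^{-1}$, we obtain a monomorphism
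\begin{equation*}
  M \hookrightarrow V_- \otimes \bA \cong V_- \otimes G(\tF)
  \hookrightarrow V_- \otimes X_- \otimes Y_+ = G((V \otimes X) \boxtimes Y)
\end{equation*}
in $\ZC$. Applying the same argument to its cokernel, we see that $M$ is the kernel of a central morphism $G(N) \to G(N')$. This morphism is of the form $G(h')$, so $M \cong G(\ker h')$ by exactness. \qed

\section{Weak-factorizability}
\label{sec:weak}

\subsection{The map $\Omega$ and the Drinfeld map}

\begin{definition}
  The category $\cC$ is \emph{weakly-factorizable} if the map $\Omega$ from $\Hom_{\cC}(\one, \bF)$ to $\Hom_{\cC}(\bF, \one)$ given by $\Omega(f) = \omega \circ (f \otimes \id_{\bF})$ is bijective.
\end{definition}

The bijection $\Hom_{\cC}(\bF, \one) \cong \Hom_{\cC}(\one, \bF^*)$ of \eqref{eq:adj} sends $\Omega(f)$ to $D \circ f$. So a non-degenerate category is weakly-factorizable. The only implication of Theorem~\ref{thm:main} still missing is $(3) \Rightarrow (4)$, which we prove in the stronger form of \cite[Theorem 5.2]{Sh}.

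\begin{theorem}
  \label{thm:weak}
  If $\cC'$ contains a non-trivial object, then $\Omega$ has a non-zero kernel.
\end{theorem}

\subsection{Minimal non-trivial objects}

Let $q$ be the cokernel of $j_{\one}: \one \boxtimes \one \to \tF$, and put $q_X = q \circ j_X$. Dinaturality says that
\begin{equation}
  \label{eq:dinat}
  q_Y \circ (\id_{Y^*} \boxtimes f) = q_X \circ (f^* \boxtimes \id_X)
  \quad \text{for all $f: X \to Y$}.
\end{equation}

\begin{lemma}
  \label{lem:detect}
  An object $X \in \cC$ is trivial if and only if $q_X = 0$.
\end{lemma}
\begin{proof}
  If $\id_X = \sum_r y_r \circ x_r$ as in \eqref{eq:trivial}, then $q_X = \sum_r q_{\one} \circ (y_r^* \boxtimes x_r) = 0$ by \eqref{eq:dinat}.

  Conversely, let $q_X = 0$. The morphism $j_{\one}$ is monic, because its source is simple and $T(j_{\one}) = u \ne 0$. So $j_X$ factors through $j_{\one}$. By (D1), we have $j_X = j_{\one} \circ \sum_r z_r \boxtimes x_r$ with $z_r: X^* \to \one$ and $x_r: X \to \one$. Applying $T$ and composing with $\varepsilon$ gives $\ev_X = \sum_r z_r \otimes x_r$. Hence
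  \begin{equation*}
    \id_X = (\id_X \otimes \ev_X) \circ (\coev_X \otimes \id_X)
    = \sum_r (\id_X \otimes z_r) \circ \coev_X \circ x_r
  \end{equation*}
  has the form \eqref{eq:trivial}.
\end{proof}

\begin{lemma}
  \label{lem:minimal}
  Let $X \in \cC$ be a non-trivial object whose proper subobjects and proper quotients are all trivial. Then the image of $q_X$ is isomorphic to $V^* \boxtimes V$ for a simple object $V \in \cC$.
\end{lemma}
\begin{proof}
  If $X$ is simple, put $V = X$. Otherwise every simple subobject and every simple quotient of $X$ is trivial, and we put $V = \one$. In both cases there are exact sequences
  \begin{equation*}
    0 \to X' \xrightarrow{\ \kappa\ } X \xrightarrow{\ b\ } V \to 0
    \quad \text{and} \quad
    0 \to V \xrightarrow{\ a\ } X \xrightarrow{\ \lambda\ } X'' \to 0
  \end{equation*}
  with $X'$ and $X''$ trivial. By \eqref{eq:dinat} and Lemma~\ref{lem:detect},
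  \begin{equation*}
    q_X \circ (\id \boxtimes \kappa) = q_{X'} \circ (\kappa^* \boxtimes \id) = 0,
    \qquad
    q_X \circ (\lambda^* \boxtimes \id) = q_{X''} \circ (\id \boxtimes \lambda) = 0.
  \end{equation*}
  By exactness of $\boxtimes$ and $(-)^*$, the kernel of the epimorphism $a^* \boxtimes b: X^* \boxtimes X \to V^* \boxtimes V$ is the sum of the images of $\id \boxtimes \kappa$ and $\lambda^* \boxtimes \id$. So the image of $q_X$ is a quotient of $V^* \boxtimes V$. This object is simple by (D2), and $q_X \ne 0$ by Lemma~\ref{lem:detect}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}

Choose a non-trivial object $X \in \cC'$ of least length. Since $\cC'$ is closed under subobjects and quotients, Lemma~\ref{lem:minimal} applies to $X$. Consider
\begin{equation*}
  \varphi = i_X - u \circ \ev_X = (\id_{\bF} - u \circ \varepsilon) \circ i_X:
  X^* \otimes X \to \bF.
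\end{equation*}
As $X$ and $\one$ lie in $\cC'$, formula \eqref{eq:omega} gives $\omega \circ (i_X \otimes \id_{\bF}) = \ev_X \otimes \varepsilon$ and $\omega \circ (u \otimes \id_{\bF}) = \varepsilon$. Therefore $\omega \circ (\varphi \otimes \id_{\bF}) = 0$, that is, $D \circ \varphi = 0$.

The idempotent $\id_{\bF} - u \circ \varepsilon$ has kernel $u$, and $T(q)$ is a cokernel of $u$ because $T$ is exact. So $\id_{\bF} - u \circ \varepsilon = s \circ T(q)$ for a monomorphism $s$, and $\varphi = s \circ T(q_X)$. By Lemma~\ref{lem:minimal} and exactness of $T$, the image of $\varphi$ is isomorphic to $V^* \otimes V$ with $V \ne 0$. The composite
\begin{equation*}
  f: \one \xrightarrow{\ \coev_V\ } V \otimes V^*
  \xrightarrow{\ \sigma_{V,V^*}\ } V^* \otimes V
  \cong \mathrm{Im}(\varphi) \hookrightarrow \bF
\end{equation*}
is then a monomorphism with $D \circ f = 0$. Thus $f \ne 0$ and $\Omega(f) = 0$. This proves Theorem~\ref{thm:weak}, and with it Theorem~\ref{thm:main}. \qed

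\end{document}
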